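\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}
\title{On powers of alternating groups with two ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $k$ we find infinitely many $n$ such that $A_n^k$ is the Galois group of a tame extension of $\qq$ ramified at only two prime numbers. The $k$ underlying fields of degree $n$ have the same discriminant, so discriminant multiplicities are unbounded among fields with simple alternating Galois group. For odd $n$ we also obtain $n^{1-o(1)}$ fields with Galois group $S_n$ and a common discriminant.
\end{abstract}
\end{frontmatter}

\section{Theoretical background}
Our number fields will be fibers of several rational functions over one common point. We first collect what is needed to control the ramification of such fibers. For generalities on specialization see \cite{Se}.

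A \emph{three-point function} is a function $f\in\qq(x)$ of degree $n\ge 5$ whose branch points are $0,1,\infty$. Write $\sigma_0,\sigma_1,\sigma_\infty\in S_n$ for its branch cycles. They generate the monodromy group of $f$. We call $f$ \emph{regular} if this group is also the Galois group of $f(x)=T$ over $\qq(T)$. For $t\in\qq\setminus\{0,1\}$, let $E_t$ be the \'etale $\qq$-algebra of degree $n$ given by the fiber $f^{-1}(t)$. An \emph{$A_n$-field} is a number field of degree $n$ whose Galois closure has group $A_n$, and likewise for $S_n$.

At almost all primes, ramification is described by Beckmann's theorem \cite[Proposition 4.2]{Be}.

\begin{lemma}[Beckmann]\label{good}
Let $f$ be a regular three-point function. There is a finite set $S$ of primes, containing all primes $\le n$, such that the following holds for all $\ell\notin S$ and $t\in\qq\setminus\{0,1\}$. The inertia group at $\ell$ acts on $f^{-1}(t)$ through a cyclic group, generated by a conjugate of
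\[
\sigma_0^{v_\ell(t)}\ \text{ if } v_\ell(t)>0,\qquad
\sigma_1^{v_\ell(t-1)}\ \text{ if } v_\ell(t-1)>0,\qquad
\sigma_\infty^{-v_\ell(t)}\ \text{ if } v_\ell(t)<0.
\]
In the remaining case it acts trivially.
\end{lemma}

Such an $\ell$ is tame, so its exponent in the discriminant of $E_t$ is $n$ minus the number of inertia orbits. At the primes of $S$ we will move $t$ very close to a branch point, where the following standard description applies.

\begin{lemma}\label{cusp}
Let $b\in\{0,\infty\}$, and suppose that $f^{-1}(b)$ consists of rational points $x_1,\dots,x_r$ with ramification indices $e_1,\dots,e_r$. Put $s=t$ if $b=0$, and $s=1/t$ if $b=\infty$. There are $g_1,\dots,g_r\in\qq^\times$ such that for each prime $\ell$, and all $t$ with $v_\ell(s)$ sufficiently large,
\[
E_t\otimes\qq_\ell\ \cong\ \prod_{i=1}^r \qq_\ell[y]/(y^{e_i}-s/g_i).
\]
Moreover:
\begin{itemize}
\item[(i)] If $\ell\nmid e_i$ and $e_i\mid v_\ell(s/g_i)$, then the $i$-th factor is unramified.
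\item[(ii)] If $v_\ell(s/g_i)$ is prime to $e_i$, then the $i$-th factor has discriminant exponent $e_i-1+e_iv_\ell(e_i)$.
\end{itemize}
The same decomposition holds over $\rr$ for small $|s|$, and over $\qq((s))$ for an indeterminate $s$.
\end{lemma}

\begin{proof}
Replacing $f$ by $1/f$ if necessary, we may assume $b=0$. Choose a coordinate $z$ on $\mathbb{P}^1_\qq$ vanishing at $x_i$, and write $f=g_iz^{e_i}u(z)$ with $u(0)=1$. The series $y=z\,u(z)^{1/e_i}$ and its compositional inverse have rational coefficients and positive radius of convergence at each place. For small $s$, the inverse series therefore maps the roots of $y^{e_i}=s/g_i$, Galois equivariantly, to $e_i$ distinct points of $f^{-1}(t)$ near $x_i$. As $\sum e_i=n$, this accounts for the whole fiber. The same argument works formally over $\qq((s))$.

In case (i) we extract a root of a unit, of order prime to $\ell$. In case (ii) the factor is generated by a root of an Eisenstein polynomial $X^{e_i}-\varpi$, whose discriminant is $\pm e_i^{e_i}\varpi^{e_i-1}$.
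\end{proof}

\begin{lemma}\label{mon}
Let $f$ be a three-point function. If $\sigma_1$ is a transposition or a $3$-cycle, and the cycle lengths of $\sigma_0$ have greatest common divisor $1$, then the monodromy group of $f$ contains $A_n$.
\end{lemma}

\begin{proof}
Suppose that $f=g\circ h$ over $\cc$, with both degrees at least $2$. If $g$ were ramified above $1$, then $\sigma_1$ would move at least $2\deg h\ge4$ points. So $g$ is branched only over $0$ and $\infty$, and is totally ramified there. Then $\deg g$ divides every cycle length of $\sigma_0$, a contradiction. The monodromy group is thus primitive. A primitive group containing a transposition or a $3$-cycle contains $A_n$.
\end{proof}

\section{Overview of known results}\label{overview}
For a finite group $G$, let $m(G)$ be the least number of ramified places, including $\infty$, in a Galois extension of $\qq$ with group $G$. The conjecture of Boston and Markin \cite{BM} predicts $m(G^k)=1$ for every nontrivial perfect group $G$ and every $k$. Bary-Soroker and Schlank \cite{BS} single out this case as lacking strong evidence. For groups with a regular realization they prove $m(G^k)=O(k)$, and with three rational branch points their bound is $2k+O_G(1)$. I know of no bound independent of $k$ in the literature for $k$-th powers of simple alternating groups, even when the degree may depend on $k$.

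A related question asks how many fields of degree $n$ can share a discriminant $D$. The expected upper bound is $O_{n,\varepsilon}(|D|^\varepsilon)$, cf.\ \cite{Du,EV}. Lower bounds usually come from class field theory, from arithmetic equivalence, or from counting theorems in degree at most $5$. None of these applies to $A_n$-fields or $S_n$-fields of large degree. Roberts and Venkatesh \cite{RV} conjecture that, for suitable fixed sets of primes, the number of such fields of degree $n$ unramified outside the set is unbounded as $n$ varies. Their sets contain at least three primes.

Theorem \ref{main} below shows that for every $k$ one has $m(A_n^k)\le3$ for infinitely many $n$. It also shows that discriminant multiplicities of $A_n$-fields, $n\ge5$, are unbounded. This stays true if the discriminant is required to have only two prime factors, or to be the square of a squarefree number. Theorem \ref{sym} treats $S_n$-fields of every odd degree $n\ge 5$.

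These results fall short of the two conjectures. Our degree $n$ grows with $k$, the bound on $m$ is $3$ rather than $1$, and the ramified primes are not fixed in advance.

Several ingredients are classical. The functions of Section \ref{squares} are instances of Belyi's construction \cite{Bel}. Removing ramification by specializing at perfect powers goes back to Uchida \cite{U} and Yamamoto \cite{Y}. The use of Goldbach-type equations to obtain fields with few ramified primes is taken from work on quadratic fields \cite{BO,BL}. The additional point is to find many functions of one degree, with the same branch points, whose ramification indices over $0$ and $\infty$ are pairwise coprime. The Chinese remainder theorem then removes all of their bad primes at once.

\section{Rational functions with large monodromy and three branch points}

\subsection{A family attached to sums of two squares}\label{squares}
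Let $\alpha,\beta,\gamma,\delta$ be distinct, pairwise coprime, odd positive integers with
\[
n=\alpha^2+\beta^2=\gamma^2+\delta^2 .
\]

\begin{lemma}\label{family}
The function
\[
f(x)=\frac{(x-\beta/\alpha)^{\alpha^2}\,(x+\alpha/\beta)^{\beta^2}}
{(x-\delta/\gamma)^{\gamma^2}\,(x+\gamma/\delta)^{\delta^2}}
\]
is a regular three-point function of degree $n$ with monodromy group $A_n$. The cycle types of $\sigma_0$, $\sigma_1$, $\sigma_\infty$ are $(\alpha^2,\beta^2)$, $(3,1^{n-3})$, $(\gamma^2,\delta^2)$.
\end{lemma}

\begin{proof}
Put $\rho=\alpha/\beta-\beta/\alpha$ and $\rho'=\gamma/\delta-\delta/\gamma$. The numerator vanishes at the roots of $x^2+\rho x-1$, and the denominator at those of $x^2+\rho'x-1$. The positive roots $\beta/\alpha$ and $\delta/\gamma$ differ. Hence $\rho\ne\rho'$, the two quadratics are coprime, and $f$ has degree $n$. We compute
\[
\frac{f'}{f}=\frac{n(x+\rho)}{x^2+\rho x-1}-\frac{n(x+\rho')}{x^2+\rho'x-1}
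=\frac{n(\rho'-\rho)}{(x^2+\rho x-1)(x^2+\rho'x-1)}.
\]
Apart from zeros and poles, the only critical point is therefore $x=\infty$. There $f-1$ vanishes to order exactly $3$. This gives the cycle types. All three permutations are even, so Lemma \ref{mon} shows that the monodromy group is $A_n$.

It follows that the discriminant of $\qq(x)$ over $\qq(T)$, where $T=f(x)$, is a square times some $\kappa\in\qq^\times$. We compute it over $\qq((T))$ by Lemma \ref{cusp}. The polynomial $y^e-T/g$ has discriminant $(-1)^{e(e-1)/2}e^e(-T/g)^{e-1}$, which is a square whenever $e$ is an odd square. So $\kappa$ is a square in $\qq((T))$, hence in $\qq$, and $f$ is regular.
\end{proof}

\subsection{Degrees with many members of the family}
Call $n$ \emph{$k$-suitable} if there are $4k$ distinct, pairwise coprime, odd positive integers $\alpha_j,\beta_j,\gamma_j,\delta_j$ with
\[
n=\alpha_j^2+\beta_j^2=\gamma_j^2+\delta_j^2\qquad(j=1,\dots,k).
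\]
For example, $2210=1^2+47^2=19^2+43^2=23^2+41^2=29^2+37^2$ is $2$-suitable.

\begin{lemma}\label{degrees}
For every $k\ge1$ there are infinitely many $k$-suitable integers.
\end{lemma}

\begin{proof}
Let $M=(4k)!$ and $\pi_s=1+isM\in\zz[i]$ for $1\le s\le2k$. The norms $1+s^2M^2$ are odd. They are pairwise coprime, because a common prime factor of two of them would be prime to $M$ and would divide $(s-s')(s+s')$. A common factor of $\pi_s$ and $\bar\pi_s$ divides $2$, so it is a unit. Thus the $4k$ elements $\pi_s,\bar\pi_s$ are pairwise coprime non-units. Put
\[
u_j=(1+i)\,\bar\pi_j\prod_{s\ne j}\pi_s\qquad(1\le j\le2k).
\]
The $u_j$ have a common norm $N$, are congruent to $1+i$ modulo $M$, are divisible by no rational prime, and are pairwise non-associate.

Define integral linear polynomials $P_j,Q_j$ by $(1+iY)u_j=P_j(Y)+iQ_j(Y)$. Then
\[
P_j(Y)^2+Q_j(Y)^2=N(1+Y^2)\qquad\text{for all } j.
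\]
These $4k$ polynomials are primitive and non-constant, with constant terms $\equiv1\pmod M$. No two are proportional. Indeed, proportionality would make the quotient of two distinct elements among the $u_j$ and $-iu_j$ real, hence equal to $\pm1$. So the product $\Delta$ of the pairwise resultants is non-zero.

Choose $Y\equiv0\pmod M$ such that none of the $4k$ polynomials vanishes at $Y$ modulo any prime $\ell>4k$ dividing $\Delta$. This is possible since each has at most one root modulo $\ell$. The $4k$ values are then odd and prime to $\Delta$, so they are pairwise coprime. For large $Y$ their absolute values exceed $1$ and are therefore distinct. Hence $N(1+Y^2)$ is $k$-suitable for all large $Y$ in an arithmetic progression.
\end{proof}

\subsection{A family in every odd degree}\label{odd}
Let $n\ge5$ be odd. For $1\le a<n/2$ prime to $n$, consider the classical polynomials
\[
h_a(x)=c_a^{-1}x^a(1-x)^{n-a},\qquad c_a=a^a(n-a)^{n-a}/n^n.
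\]
The only finite critical point that is not a zero is $x=a/n$. It is simple, with critical value $1$. So $\sigma_0$ has type $(a,n-a)$, $\sigma_1$ is a transposition, and $\sigma_\infty$ is an $n$-cycle. By Lemma \ref{mon} the monodromy group is $S_n$, and hence $h_a$ is regular. For $b=\infty$, the constant in Lemma \ref{cusp} is $g_1=\pm c_a$.

\section{Number fields with Galois group $A_n$ or $S_n$ and equal discriminant}
Together with Lemma \ref{degrees}, the following theorem gives the results on alternating groups announced above.

\begin{theorem}\label{main}
Let $n$ be $k$-suitable.
\begin{itemize}
\item[(a)] For infinitely many pairs of distinct primes $p,q>n$, there are $k$ pairwise non-isomorphic $A_n$-fields of discriminant $(pq)^{n-2}$. The compositum of their Galois closures has group $A_n^k$. It is tamely ramified, and unramified outside $\{p,q,\infty\}$.
\item[(b)] For infinitely many squarefree integers $d$, there are $k$ pairwise non-isomorphic $A_n$-fields of discriminant $d^2$.
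\end{itemize}
All of these fields can be taken to have exactly two real places.
\end{theorem}

\begin{proof}
Let $f_j$ be the function of Lemma \ref{family} attached to $(\alpha_j,\beta_j,\gamma_j,\delta_j)$, and let $E_{j,t}$ be its fiber over $t$. The Galois group of $E_{j,t}$ lies in $A_n$, so the discriminant is positive. The number of real points in the fiber is constant for $t<0$. It equals $2$ by Lemma \ref{cusp}, since $\alpha_j$ and $\beta_j$ are odd.

\emph{Removing the bad primes.} Choose a set $S$ that satisfies Lemma \ref{good} for all of $f_1,\dots,f_k$. Let $S_\infty$ consist of the primes dividing $\prod_j\alpha_j\beta_j$, and put $S_0=S\setminus S_\infty$.

Let $\ell\in S_0$. The $2k$ indices $\alpha_j^2,\beta_j^2$ above $0$ are prime to $\ell$. For each of them, Lemma \ref{cusp}(i) asks for one congruence on $v_\ell(t)$ modulo that index. The indices are pairwise coprime, so the congruences have arbitrarily large common solutions. Hence there is $m_\ell>0$ such that every $E_{j,t}$ is unramified at $\ell$ whenever $v_\ell(t)=m_\ell$.

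Let $\ell\in S_\infty$. Then $\ell$ is prime to the indices $\gamma_j^2,\delta_j^2$ above $\infty$. The same argument gives $m_\ell>0$ such that every $E_{j,t}$ is unramified at $\ell$ whenever $v_\ell(t)=-m_\ell$. Put
\[
A=\prod_{\ell\in S_0}\ell^{m_\ell},\qquad B=\prod_{\ell\in S_\infty}\ell^{m_\ell}.
\]
If $u\in\qq$ is positive and a unit at all primes of $S$, and $t=-Au/B$, then all $E_{j,t}$ are unramified at all primes of $S$.

\emph{Proof of (a).} By Lemma \ref{primes} in the appendix, there are infinitely many pairs of distinct primes $p,q\notin S$ for which $Ap+Bq$ is a cube $z^3$. Take
\[
t=-\frac{Ap}{Bq},\qquad\text{so that}\qquad 1-t=\frac{z^3}{Bq}.
\]
For $\ell\notin S\cup\{p,q\}$ we have $v_\ell(t)=0$ and $3\mid v_\ell(t-1)$. So $\ell$ is unramified in every $E_{j,t}$, by Lemma \ref{good}. The inertia generators at $p$ and $q$ have types $(\alpha_j^2,\beta_j^2)$ and $(\gamma_j^2,\delta_j^2)$. Thus every $E_{j,t}$ is tame, with discriminant $(pq)^{n-2}$.

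Let $G_j\le A_n$ be the Galois group of $E_{j,t}$. It is transitive, because the two partitions of $n$ just listed are different. At least one of them has both parts larger than $1$; call these parts $e<e'$. They are coprime, so $G_j$ contains an $e$-cycle and an $e'$-cycle.

Suppose that $G_j$ preserves a system of blocks of size $w$, with $1<w\le n/2$. A block containing both a moved point and a fixed point of the $e'$-cycle would be invariant under that cycle. It would then contain all $e'>n/2$ moved points, which is impossible. So the support of the cycle is a union of blocks, and $w\mid\gcd(e',n)=1$, a contradiction. Hence $G_j$ is primitive.

By Marggraf's theorem \cite[Theorem 13.5]{W}, a primitive group of degree $n$ containing a cycle of length $e$ with $1<e<n/2$ contains $A_n$. So $E_{j,t}$ is an $A_n$-field.

The ramification index of $p$ in the Galois closure of $E_{j,t}$ is $\alpha_j^2\beta_j^2$. These numbers are distinct, and so are the $k$ closures. Since $A_n$ is simple and non-abelian, their compositum has group $A_n^k$.

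\emph{Proof of (b).} Let $L=\prod_j\alpha_j^2\beta_j^2$ and $t=-Ay^L/B$, where $y$ is a positive integer congruent to $1$ modulo every prime of $S$. By Lemma \ref{good}, the primes dividing $y$ are unramified, because $\sigma_0^L=1$ for each $f_j$. Any other prime $\ell\notin S$ ramifies exactly when $3\nmid v_\ell(Ay^L+B)$. Its inertia group is then generated by a $3$-cycle. If $d$ is the product of these primes, then every $E_{j,t}$ has discriminant $d^2$.

The splitting fields of the equations $f_j(x)=T$ over $\overline{\qq}(T)$ are distinct, as their ramification indices at $0$ differ. The compositum of the splitting fields over $\qq(T)$ is therefore regular, with group $A_n^k$. This group is perfect, so the compositum remains regular with the same group after the geometrically cyclic base change $T=-AY^L/B$.

Hilbert's irreducibility theorem, applied in our arithmetic progression, gives values of $y$ for which the specialization has group $A_n^k$. By regularity we may also require it to be linearly disjoint from any given number field. We thus obtain infinitely many $k$-tuples of non-isomorphic $A_n$-fields. By Hermite's finiteness theorem, infinitely many $d$ occur.
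\end{proof}

\noindent{\bf Remarks}:
\begin{itemize}
\item By (a), the number of $A_n$-fields unramified outside a set of two primes admits no absolute bound.
\item Adjoining the quadratic fields of conductors $p$ and $q$ realizes $A_n^k\times C_2\times C_2$ tamely with two ramified prime numbers. For this group two is optimal, since a tame extension of $\qq$ ramified at a single prime number has cyclic abelianization.
\end{itemize}

The functions of Section \ref{odd} all have the same ramification index above $\infty$, so the argument above does not remove their bad primes. One can still arrange that these primes contribute equally to many of the discriminants.

\begin{theorem}\label{sym}
For odd $n\ge5$ there is an integer $k(n)\ge n^{1-o(1)}$ such that infinitely many integers are the discriminant of at least $k(n)$ pairwise non-isomorphic $S_n$-fields, each with three real places. If $n$ is prime, one may take $k(n)=(n-1)/2$.
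\end{theorem}

\begin{proof}
Choose a set $S$ that satisfies Lemma \ref{good} for all $\varphi(n)/2$ functions $h_a$. Given residues $r_\ell\bmod n$ for $\ell\in S$, call $a$ \emph{good} if $r_\ell-v_\ell(c_a)$ is prime to $n$ for all $\ell\in S$. For prime $n$, each $r_\ell$ has to avoid at most $(n-1)/2$ residues, so every $a$ can be made good.

For general $n$, choose the $r_\ell$ independently and uniformly from $(\zz/n\zz)^\times$. If $\ell\nmid a(n-a)$, then $n\mid v_\ell(c_a)$ and the condition at $\ell$ holds. Otherwise it holds with probability at least
\[
\lambda=\prod_{q\mid n,\ q\text{ prime}}\frac{q-2}{q-1}\ \ge\ \frac1{\omega(n)+1},
\]
where $\omega$ counts distinct prime factors. We have $\sum_{j<n}\omega(j)\ll n\log\log n$ and $\varphi(n)\gg n/\log\log n$. So the mean of $\omega(a(n-a))$ over our values of $a$ is $O((\log\log n)^2)$. By convexity, the expected number of good $a$ is at least
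\[
\sum_a\lambda^{\omega(a(n-a))}\ \ge\ \frac{\varphi(n)}2\exp\bigl(-O((\log\log n)^3)\bigr)=n^{1-o(1)}.
\]
This bound does not depend on $S$. Fix residues $r_\ell$ that attain it.

Take large integers $m_\ell\equiv r_\ell\pmod n$. Let $t=1/U$, where $U>1$ is an integer with $v_\ell(U)=m_\ell$ for all $\ell\in S$. We compare the fibers $h_a^{-1}(t)$ for good $a$.
\begin{itemize}
\item At $\ell\in S$ the discriminant exponent is $n-1+nv_\ell(n)$, by Lemma \ref{cusp}(ii).
\item At $\ell\notin S$ we have $v_\ell(t)\le0$. So Lemma \ref{good} involves only $\sigma_1$ and $\sigma_\infty$, whose cycle types do not depend on $a$.
\item As $0<t<1$, there are two real points in $(0,1)$. There is exactly one further real point, because exactly one of $a$ and $n-a$ is even.
\end{itemize}
These fibers therefore have the same discriminant, including its sign.

The splitting fields of the equations $h_a(x)=T$ are distinct, since their ramification indices $a(n-a)$ at $0$ are distinct. The allowed values of $U$ contain an arithmetic progression. By Hilbert's irreducibility theorem, some allowed $U$ preserves the Galois group of the compositum. The fibers are then pairwise non-isomorphic $S_n$-fields. Finally, every prime of $S$ divides their discriminant, and $S$ may be enlarged at will. So infinitely many discriminants occur.
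\end{proof}

\section{Suggestions for further research}
The main question left open is whether $m(A_n^k)$ is bounded in $k$ for one fixed $n\ge5$. Similarly, one would like unbounded discriminant multiplicity in each fixed large degree. There are only finitely many three-point covers of a given degree, so both questions need a different construction.

It would also be interesting to obtain Theorem \ref{main} for all sufficiently large $n$. This calls for further three-point functions over $\qq$ whose zeros and poles are rational and have pairwise coprime orders.

Finally, the analogue of Theorem \ref{main}(b) for $S_n$ would give many fields with the same squarefree discriminant. The discriminants in Theorem \ref{sym} are not squarefree.

\section{Appendix: The primes used in Theorem \ref{main}}
The following is a routine application of the circle method, included for completeness. Stronger results in the case $A=B=1$ are due to Perelli \cite{P} and to Br\"udern, Kawada and Wooley \cite{BKW}.

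\begin{lemma}\label{primes}
Let $A,B$ be coprime positive integers. As $X\to\infty$,
\[
R(X):=\sum_{Ap+Bq=z^3\le X}\log p\,\log q\ \sim\ \frac{X^{4/3}}{4AB},
\]
where $p,q$ run over primes and $z$ over positive integers. In particular, there are infinitely many solutions with $p\ne q$ and with $p,q$ outside any given finite set.
\end{lemma}

\begin{proof}
Write $e(\theta)=\exp(2\pi i\theta)$ and $\mathcal L=\log X$. Put
\[
F_A(\theta)=\sum_{p\le X/A}(\log p)\,e(Ap\theta),\qquad
H(\theta)=\sum_{1\le z\le X^{1/3}}e(-z^3\theta),
\]
and define $F_B$ likewise. Then $R(X)=\int_0^1F_AF_BH\,d\theta$.

We use Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. There is an absolute constant $C$ such that, if $0<\varepsilon<1/2$ and $|H(\theta)|\ge\varepsilon X^{1/3}$, then $\|m\theta\|\le\varepsilon^{-C}/X$ for some integer $1\le m\le\varepsilon^{-C}$. Take $\varepsilon=\mathcal L^{-2}$ and $P=\varepsilon^{-C}$. The major arcs consist of the points $\theta=h/m+\eta$ modulo $1$, with $m\le P$, $\gcd(h,m)=1$ and $|\eta|\le P/X$. They are disjoint for large $X$. Outside them $|H|\le\varepsilon X^{1/3}$. By Cauchy--Schwarz and Parseval, their complement contributes $O(\varepsilon X^{1/3}\cdot X\mathcal L)=o(X^{4/3})$.

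Set $m_A=m/\gcd(m,A)$, $m_B=m/\gcd(m,B)$, and
\[
I(\eta)=\int_0^Xe(u\eta)\,du,\qquad J(\eta)=\int_0^{X^{1/3}}e(-u^3\eta)\,du .
\]
On a major arc, the Siegel--Walfisz theorem and partial summation give, for some $c>0$,
\begin{align*}
F_A(\theta)&=\frac{\mu(m_A)}{A\,\varphi(m_A)}\,I(\eta)+O\bigl(X\exp(-c\sqrt{\mathcal L})\bigr),\\
H(\theta)&=\frac{J(\eta)}m\sum_{z\bmod m}e(-hz^3/m)+O(P^2),
\end{align*}
and similarly for $F_B$. The major arcs have total measure $O(P^3/X)$, so the error terms contribute $o(X^{4/3})$.

As $A$ and $B$ are coprime, $\mu(m_A)\mu(m_B)$ vanishes unless $m$ is squarefree. For squarefree $m>1$ we have $\gcd(z^3,m)=\gcd(z,m)$. A Ramanujan sum depends only on this gcd, so
\[
\sum_{\substack{h\bmod m\\ \gcd(h,m)=1}}\ \sum_{z\bmod m}e(-hz^3/m)
=\sum_{\substack{h\bmod m\\ \gcd(h,m)=1}}\ \sum_{z\bmod m}e(-hz/m)=0 .
\]
Only $m=1$ remains. Since $|I(\eta)|\le1/|\eta|$ and $|J(\eta)|\le X^{1/3}$, extending its integral to $\rr$ costs $O(X^{4/3}/P)$. The convolution of the indicator function of $[0,X]$ with itself equals $v$ at each $v\in[0,X]$. Fourier inversion now yields
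\[
R(X)=\frac1{AB}\int_\rr I^2J\,d\eta+o(X^{4/3})
=\frac1{AB}\int_0^{X^{1/3}}u^3\,du+o(X^{4/3}),
\]
which is the asserted formula. Solutions with $p=q$, or with $p$ or $q$ in a fixed finite set, contribute only $O(X^{1/3}\mathcal L^2)$.
\end{proof}

\end{document}
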